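\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb}
\def\<{\langle}\def\>{\rangle}
\def\d{\operatorname{d}\!}
\def\Tr{\operatorname{Tr}}
\def\rnk{\operatorname{rank}}
\def\openone{1\!\!1}
\def\C{\mathbb C}
\def\spc#1{\mathcal{#1}}
\def\set#1{{\sf #1}}
\def\grp#1{{\mathbf #1}}
\def\into{\hookrightarrow}
\newtheorem{Def}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{The ranks of extremal covariant measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which ranks occur at the extremal points of the convex set of POVMs covariant under a finite-dimensional projective representation of a compact group. When the group acts freely on the outcomes the answer is explicit: the upper bound of Chiribella and D'Ariano, an elementary lower bound, and four further inequalities are together necessary and sufficient. For arbitrary stability groups their bound is the trace of an operator inequality, whose solvability gives the exact criterion. We give two applications. First, we solve the rank problem for POVMs and instruments without symmetry. In particular, an extremal POVM with ranks $r_1\ge r_2\ge\cdots$ exists in dimension $d$ if and only if $\sum_i r_i\ge d$, $\sum_i r_i^2\le d^2$ and $r_1+r_2\le d$. Second, we show that the bounds of Davies and Decker on the size of a measurement maximizing the mutual information are sharp for every representation of every finite group.
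\end{abstract}
\maketitle

\section{Introduction}
A quantum measurement is extremal if it cannot be simulated by a random choice between two different measurements. Convex figures of merit reach their maximum on such measurements, and for a symmetric problem one can usually look among those that are covariant under the symmetry \cite{Holevo}. To carry out the search one has to know how many nonzero elements an extremal positive operator valued measure (POVM) can have, and of which ranks.

Chiribella and D'Ariano \cite{CD} gave a test for the extremality of a covariant POVM whose outcomes form finitely many orbits of a compact group. They deduced that the ranks $r_\omega$ of the operators generating an extremal POVM satisfy
\begin{equation}\label{CDbound}
\sum_\omega r_\omega^2\le\sum_\mu m_\mu^2 ,
\end{equation}
where the $m_\mu$ are the multiplicities of the irreducible components of the representation. Extremality tests were later obtained in infinite dimension and for instruments \cite{CHPT,HP21}. A test, however, applies to a given POVM. It does not tell which solutions of (\ref{CDbound}) actually occur.

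This question is nontrivial even without symmetry. The ranks of an extremal POVM in dimension $d$ obey \cite{Parthasarathy,DLP}
\begin{equation}\label{three}
\sum_i r_i\ge d,\qquad \sum_i r_i^2\le d^2,\qquad r_i+r_j\le d\quad(i\neq j),
\end{equation}
and these conditions suffice when all ranks equal one \cite{HHP}. The closest work to ours is that of Haapasalo and Pellonp\"a\"a \cite{HP18}, who constructed an extremal POVM whenever squares of sides $r_i$ can be packed symmetrically in a square of side $d$. They settled the dimensions $d\le4$, reported numerical evidence that packing is not necessary, and left the exact conditions open.

In this paper we find the exact conditions, with and without symmetry. For free group actions they form a short list of inequalities (Theorem \ref{thm:free}), which for the trivial group reduces to (\ref{three}). For arbitrary stability groups we obtain a criterion in terms of projectors (Theorem \ref{thm:general}). We also show that the bound on the number of orbits needed to maximize the mutual information, due to Decker \cite{Decker} and rederived in \cite{CD}, is never improvable (Theorem \ref{thm:info}).

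Our method is to compute the generic kernel of a sum of tensor products of matrices. It comes from Schofield's theory of general representations of quivers \cite{Schofield}, and we prove what we need from that theory. Related generic rank problems were treated by Carlini, Catalisano and Geramita \cite{CCG}, for quadrics containing generic subspaces, and by Gesmundo, Lysikov and Steffan \cite{GLS}, for a single block of Kronecker products.

\section{Statement of the problem}
Let $\grp G$ be a compact Lie group, possibly finite, with normalized Haar measure $\d g$. Let $g\mapsto U_g$ be a projective unitary representation on a Hilbert space of finite dimension $d$,
\[
\spc H=\bigoplus_{\mu\in\set S}\spc H_\mu\otimes\C^{m_\mu},
\]
where the $\spc H_\mu$ carry inequivalent irreducible representations (irreps) of dimension $d_\mu$, and $m_\mu\ge1$. We write
\[
M=\sum_{\mu\in\set S}m_\mu^2,\qquad \mathcal T(A)=\int_{\grp G}\d g\;U_gAU_g^\dagger,\qquad x_+=\max\{x,0\}.
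\]
The outcome space is a finite disjoint union of orbits $\grp G/\grp G_i$, $i\in\set I$, with closed stability groups $\grp G_i$. A POVM $P$ is covariant if $P(gB)=U_gP(B)U_g^\dagger$ for all $g$ and all events $B$. Covariant POVMs are in affine bijection with the lists of operators $A_i\ge0$ such that $A_i$ commutes with $U_h$ for $h\in\grp G_i$, and $\sum_i\mathcal T(A_i)=\openone$ \cite[Sections 2 and 5]{CD}.

Let $\Omega$ be the set of pairs $\omega=(i,\nu)$, where $\nu$ is an irrep of $\grp G_i$ contained in $\spc H$, and let $d_\omega$ be the dimension of $\nu$. By Schur's lemma $A_i=\bigoplus_\nu\openone_\nu\otimes A_{(i,\nu)}$, with $A_\omega$ acting on the multiplicity space of $\nu$.

\begin{Def}
A list $(r_\omega)_{\omega\in\Omega}$ of nonnegative integers is \emph{extremal} if some extreme point of the convex set of covariant POVMs has $\rnk A_\omega=r_\omega$ for all $\omega$.
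\end{Def}

Our problem is to find all extremal lists. We first express it in terms of matrices. Let $n_{\mu\omega}$ be the multiplicity of $\nu$ in the restriction of $\mu$ to $\grp G_i$, and draw $n_{\mu\omega}$ arrows $e:\omega\to\mu$. A \emph{family} $K$ assigns to each arrow $e:\omega\to\mu$ a matrix $K_e:\C^{r_\omega}\to\C^{m_\mu}$. Two families define a linear map between spaces of block matrices,
\begin{equation}\label{Phi}
\Phi_{K,L}(Q)_\mu=\sum_\omega\ \sum_{e:\omega\to\mu}K_e\,Q_\omega\,L_e^T .
\end{equation}

\begin{proposition}\label{prop:matrices}
A list $(r_\omega)$ is extremal if and only if there is a family $K$ such that
\begin{equation}\label{good}
\Phi_{K,\bar K}(\openone)=\openone\qquad\text{and}\qquad\Phi_{K,\bar K}\ \text{is injective}.
\end{equation}
\end{proposition}
\begin{proof}
Fix $\omega=(i,\nu)$. For the arrows $e:\omega\to\mu$ choose isometric $\grp G_i$-intertwiners $J_e:\spc H_\nu\to\spc H_\mu$ with orthogonal ranges. They identify the multiplicity space of $\nu$ with $\bigoplus_\mu\bigoplus_{e:\omega\to\mu}\C^{m_\mu}$. Let $X_\omega$ be a map from $\C^{r_\omega}$ to this space, with components $X_e$. Then $\openone_\nu\otimes X_\omega QX_\omega^\dagger=\sum_{e,e'}J_eJ_{e'}^\dagger\otimes X_eQX_{e'}^\dagger$, and Schur's lemma gives
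\begin{equation}\label{twirl}
\mathcal T(\openone_\nu\otimes X_\omega QX_\omega^\dagger)=\bigoplus_\mu\openone_\mu\otimes\frac{d_\omega}{d_\mu}\sum_{e:\omega\to\mu}X_eQX_e^\dagger .
\end{equation}
The operators $A_\omega\ge0$ of rank $r_\omega$ are those of the form $X_\omega X_\omega^\dagger$ with $X_\omega$ injective. Put $K_e=\sqrt{d_\omega/d_\mu}\,X_e$. By (\ref{twirl}), the normalization of the POVM reads $\Phi_{K,\bar K}(\openone)=\openone$.

As in \cite[Lemma 2]{CD}, the directions in which the POVM can be perturbed with both signs are the lists $(X_\omega Q_\omega X_\omega^\dagger)$ with $Q$ Hermitian and $\Phi_{K,\bar K}(Q)=0$. The kernel of $\Phi_{K,\bar K}$ is closed under adjoints, so the POVM is extremal exactly when this kernel is zero. Finally, injectivity of $\Phi_{K,\bar K}$ implies that of each $X_\omega$, so every solution of (\ref{good}) gives a POVM with the prescribed ranks.
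\end{proof}

\section{Some results on generic families of matrices}\label{sec:generic}
In this section the $n_{\mu\omega}$ are arbitrary nonnegative integers. We call $\alpha=(r,m)$ the \emph{size} of a family. Formula (\ref{Phi}) also makes sense when $K$ and $L$ have different sizes $\alpha$ and $\alpha'=(r',m')$, with $Q_\omega$ an $r_\omega\times r'_\omega$ matrix. We identify $v\otimes v'$ with the matrix $vv'^T$, and define
\[
\kappa(\alpha,\alpha')=\min_{K,L}\dim\ker\Phi_{K,L},\qquad
[\alpha,\alpha']=\sum_\omega r_\omega r'_\omega-\sum_\mu m_\mu m'_\mu .
\]
We abbreviate $\kappa=\kappa(\alpha,\alpha)$.

\begin{lemma}\label{lem:reduction}
A family satisfying (\ref{good}) exists if and only if $\kappa=0$ and
\begin{equation}\label{cover}
\sum_\omega n_{\mu\omega}r_\omega\ge m_\mu\qquad\forall\mu .
\end{equation}
\end{lemma}
\begin{proof}
Both conditions are necessary, the second because $R_\mu=\sum_\omega\sum_{e:\omega\to\mu}K_eK_e^\dagger$ must have rank $m_\mu$. Conversely, if $\kappa=0$ then some maximal minor $p(K,L)$ of $\Phi_{K,L}$ is a nonzero polynomial. The variables $(K,\bar K)$ are related to $(\operatorname{Re}K,\operatorname{Im}K)$ by an invertible linear substitution, so $p(K,\bar K)\ne0$ for almost every $K$. By (\ref{cover}), all $R_\mu$ are invertible for almost every $K$. Replacing $K_e$ by $R_\mu^{-1/2}K_e$ preserves injectivity and gives (\ref{good}).
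\end{proof}

\emph{Observation.} Once a list is known to be extremal, the proof shows how to realize it. A Gaussian random family, normalized as above, gives an extremal POVM with probability one.

\begin{Def}
A \emph{subfamily} of $K$ of size $\gamma=(s,t)$ is a choice of subspaces $V_\omega\subseteq\C^{r_\omega}$ and $W_\mu\subseteq\C^{m_\mu}$, of dimensions $s_\omega$ and $t_\mu$, with $K_eV_\omega\subseteq W_\mu$ for all $e:\omega\to\mu$. We write $\gamma\into\alpha$ if every family of size $\alpha$ has a subfamily of size $\gamma$.
\end{Def}

The relation $\into$ is transitive. Since Grassmannians are compact, it is enough to verify it on a dense set of families.

Given subfamilies $(V,W)$ of $K$ and $(V',W')$ of $L$, the map $\Phi_{K,L}$ sends $\bigoplus V_\omega\otimes V'_\omega$ into $\bigoplus W_\mu\otimes W'_\mu$. It also sends $\bigoplus(V_\omega\otimes\C^{r'_\omega}+\C^{r_\omega}\otimes V'_\omega)$ into the analogous space built from $W$ and $W'$. Counting dimensions, we get for $\gamma\into\alpha$ and $\gamma'\into\alpha'$
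\begin{equation}\label{lower}
\kappa(\alpha,\alpha')\ge[\gamma,\gamma'],\qquad \kappa\ge2[\gamma,\alpha]-[\gamma,\gamma].
\end{equation}
The next lemma says that the first bound is attained. This part, and Corollary \ref{cor:linear}, are versions of Schofield's formula for generic extensions \cite[Section 5]{Schofield}. What will make explicit computations possible is the special form (\ref{shape}) of the subfamily when $\alpha=\alpha'$.

\begin{lemma}\label{lem:kernel}
There are $\gamma=(s,t)\into\alpha$ and $\gamma'=(s',t')\into\alpha'$ with $\kappa(\alpha,\alpha')=[\gamma,\gamma']$, such that $\gamma=\alpha$ only if $\gamma'=\alpha'$. If $\alpha=\alpha'$, one can take $\gamma=\gamma'$ of the form
\begin{equation}\label{shape}
t_\mu=m_\mu-y_\mu,\qquad s_\omega=\Big(r_\omega-\frac12\sum_\mu n_{\mu\omega}y_\mu\Big)_+,\qquad 0\le y_\mu\le m_\mu .
\end{equation}
\end{lemma}
\begin{proof}
We shall use three times the following fact.
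\begin{itemize}
\item[$(*)$] If a smooth curve of matrices $X$ has constant rank, then its derivative $\dot X$ maps $\ker X$ into the range of $X$.
\end{itemize}
Indeed, a vector in the kernel extends to a smooth curve $v$ with $Xv=0$, and then $\dot Xv=-X\dot v$.

Let $Y=(Y_\mu)$ be a list of $m_\mu\times m'_\mu$ matrices, regarded as the functional $\sum_\mu\Tr[Y_\mu^T\,\cdot\,]$. It annihilates the range of $\Phi_{K,L}$ if and only if
\[
\Psi_{K,L}(Y)_\omega:=\sum_{e}K_e^TY_\mu L_e=0\qquad\forall\omega .
\]
Here and in the rest of the proof, $e$ runs over the arrows leaving $\omega$, and $\mu$ is the end of $e$.

The pairs $(K,L)$ for which $\Phi_{K,L}$ has maximal rank form a nonempty Zariski open set $\mathcal O$. The triples $(K,L,Y)$ with $(K,L)\in\mathcal O$ and $\Psi_{K,L}(Y)=0$ form a vector bundle $\mathcal Z$ over $\mathcal O$, hence a connected complex manifold. Its tangent vectors satisfy
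\begin{equation}\label{tangent}
\Psi_{K,L}(\dot Y)_\omega+\sum_e\big(\dot K_e^TY_\mu L_e+K_e^TY_\mu\dot L_e\big)=0\qquad\forall\omega .
\end{equation}
The solutions of (\ref{tangent}) form a space of dimension at most $\dim\mathcal O+\dim\ker\Psi_{K,L}=\dim\mathcal Z$. Therefore every solution is a tangent vector.

Each point of $\mathcal Z$ defines subfamilies of $K$ and $L$ by
\[
W_\mu=\ker Y_\mu^T,\quad V_\omega=\bigcap_e\ker Y_\mu^TK_e,\qquad
W'_\mu=\ker Y_\mu,\quad V'_\omega=\bigcap_e\ker Y_\mu L_e .
\]
These are kernels of matrices depending holomorphically on the point. Their dimensions thus take their minimal values $\gamma=(s,t)$ and $\gamma'=(s',t')$ on a dense open set $\mathcal Z^\circ\subseteq\mathcal Z$. The projection of $\mathcal Z^\circ$ is dense in $\mathcal O$, so $\gamma\into\alpha$ and $\gamma'\into\alpha'$. If $\gamma=\alpha$, then $Y=0$ and $\gamma'=\alpha'$. If $\alpha=\alpha'$, the symmetry $(K,L,Y)\mapsto(L,K,Y^T)$ of $\mathcal Z$ gives $\gamma=\gamma'$. We now fix a point of $\mathcal Z^\circ$ and put $y_\mu=\rnk Y_\mu$.

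\emph{Step 1: the kernel of $\Phi_{K,L}$ lies in $\bigoplus V_\omega\otimes V'_\omega$.} Let $\Phi_{K,L}(Q)=0$. Apply $(*)$ to $\Phi_{K,L}$, varying a single $L_e$. We get $\Tr[Y_\mu^TK_eQ_\omega\dot L_e^T]=0$ for all $\dot L_e$, that is, $Y_\mu^TK_eQ_\omega=0$. So the columns of $Q_\omega$ lie in $V_\omega$. Varying $K_e$ shows that its rows lie in $V'_\omega$.

\emph{Step 2: $\Phi_{K,L}$ maps $\bigoplus V_\omega\otimes V'_\omega$ onto $\bigoplus W_\mu\otimes W'_\mu$.} Let $\dot Y$ be any functional annihilating the image. Then $v^T\Psi_{K,L}(\dot Y)_\omega v'=0$ for $v\in V_\omega$ and $v'\in V'_\omega$. Hence we can write $\Psi_{K,L}(\dot Y)_\omega=B+B'$, where $B$ vanishes on $V'_\omega$ and $B'^T$ vanishes on $V_\omega$. By the definition of these two spaces, there are matrices $\dot K_e$ and $\dot L_e$ with
\[
B=-\sum_e\dot K_e^TY_\mu L_e,\qquad B'=-\sum_eK_e^TY_\mu\dot L_e .
\]
Different $\omega$ involve different arrows, so we obtain a solution $(\dot K,\dot L,\dot Y)$ of (\ref{tangent}). Applying $(*)$ to $Y_\mu$ along a curve in $\mathcal Z^\circ$ with this tangent, we find that $\dot Y_\mu$ annihilates $W_\mu\otimes W'_\mu$. This proves the claim. Steps 1 and 2 together give $\kappa(\alpha,\alpha')=[\gamma,\gamma']$.

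\emph{Step 3: formula (\ref{shape}).} Let $\alpha=\alpha'$ and fix $\omega$. The spaces $\bigoplus_e\C^{m_\mu}/W_\mu$ and $\bigoplus_e\C^{m_\mu}/W'_\mu$ have dimension $D=\sum_\mu n_{\mu\omega}y_\mu$, and are dual under the pairing $\sum_ew_e^TY_\mu w'_e$. Let $E$ and $E'$ be the images in them of the maps $v\mapsto(K_ev)_e$ and $v\mapsto(L_ev)_e$. Both have dimension $r_\omega-s_\omega$. The equation $\Psi_{K,L}(Y)_\omega=0$ says that $E$ annihilates $E'$, so $2(r_\omega-s_\omega)\le D$. This gives (\ref{shape}) when $s_\omega=0$.

If $s_\omega>0$, choose $v\in V_\omega$ and a vector $u$ with $u^Tv=1$. Let $(w_e)$ represent any element of the annihilator of $E'$, so that $\sum_ew_e^TY_\mu L_e=0$. Put $\dot K_e=w_eu^T$ on the arrows leaving $\omega$, and let all other components of $(\dot K,\dot L,\dot Y)$ vanish. This solves (\ref{tangent}). Apply $(*)$ to the stacked matrix $(Y_\mu^TK_e)_e$, whose kernel is $V_\omega$. We obtain a vector $x$ with $Y_\mu^Tw_e=Y_\mu^TK_ex$ for all $e$, so the class of $(w_e)$ lies in $E$. Thus $E$ is the whole annihilator of $E'$, and $2(r_\omega-s_\omega)=D$.
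\end{proof}

\begin{corollary}\label{cor:linear}
$\kappa(\alpha,\alpha')=\max\{[\delta,\alpha']:\delta\into\alpha\}$.
\end{corollary}
\begin{proof}
The inequality $\ge$ is in (\ref{lower}). For the converse we use induction on the sum of the entries of $\alpha$. Take $\gamma,\gamma'$ from Lemma \ref{lem:kernel}. If $\gamma=\alpha$, then $\kappa(\alpha,\alpha')=[\alpha,\alpha']$. Otherwise $\kappa(\alpha,\alpha')=[\gamma,\gamma']\le\kappa(\gamma,\alpha')$ by (\ref{lower}), and by induction the last number equals $[\delta,\alpha']$ for some $\delta\into\gamma\into\alpha$.
\end{proof}

\section{Ranks of extremal covariant POVMs}
In this section the outcome space is $\set I\times\grp G$, as in \cite[Section 4]{CD}. Then $\Omega=\set I$, $r_i=\rnk A_i$ and $n_{\mu i}=d_\mu$.

Order the ranks as $r_1\ge r_2\ge\cdots$, with $r_1\ge1$. Let $a_1\ge a_2\ge\cdots$ be the multiplicities of the \emph{one-dimensional} irreps $\mu_1,\mu_2,\dots$ contained in $\spc H$. Both sequences are continued by zeros. Define
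\begin{align*}
N_0&=\textstyle\sum_i r_i^2,\\
N_1&=a_1^2+\textstyle\sum_{i\ge2}(r_1+r_i-a_1)_+^2
&&\text{if } r_1\le a_1,\\
N_2&=r_1^2+\textstyle\sum_{\mu\ne\mu_1}\big(m_\mu-d_\mu(r_1-a_1)\big)_+^2
&&\text{if } r_1>a_1>0,\\
N_3&=r_1^2+r_2^2+r_3^2+(2a_1-\hat r)^2
&&\text{if } r_2+r_3>a_1\text{ and }\hat r<2a_1,\\
N_4&=a_1^2+a_2^2+a_3^2+(2r_1-\hat a)^2
&&\text{if } a_2+a_3>r_1\text{ and }\hat a<2r_1,
\end{align*}
where $\hat r=r_1+r_2+r_3$ and $\hat a=a_1+a_2+a_3$. If the condition on the right fails, we set $N_j=0$. The next two lemmas compute $\kappa$ in terms of these numbers. We write $K_{ji}$ for the matrix on the unique arrow $i\to\mu_j$.

\begin{lemma}\label{lem:necessary}
$\kappa\ge N_j-M$ for $j=0,\dots,4$.
\end{lemma}
\begin{proof}
For $j=0$ use (\ref{lower}) with $\gamma=\gamma'=\alpha$. For $j\ge1$ we may assume the condition attached to $N_j$, and we exhibit a subfamily of a generic $K$. Spaces that are not specified are $V_i=0$ and $W_\mu=\C^{m_\mu}$.

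\emph{Case $j=1$.} Let $V_1=\C^{r_1}$ and let $W_{\mu_1}$ be the range of $K_{11}$, which has dimension $r_1$. For $i\ge2$ choose $V_i\subseteq K_{1i}^{-1}W_{\mu_1}$ of dimension $(r_1+r_i-a_1)_+$. Then $[\gamma,\gamma]=N_1-M$.

\emph{Case $j=2$.} Let $V_1=\ker K_{11}$, of dimension $c=r_1-a_1$, and let $W_{\mu_1}=0$. For $\mu\ne\mu_1$ choose $W_\mu$ of dimension $\min\{m_\mu,d_\mu c\}$ containing the $d_\mu$ images of $V_1$. Then $2[\gamma,\alpha]-[\gamma,\gamma]=N_2-M$.

\emph{Case $j=3$.} Put $h=2a_1-\hat r>0$. Here $r_1<a_1$, so $K_{11},K_{12},K_{13}$ are injective. Their ranges meet pairwise in spaces of dimensions $r_i+r_k-a_1$. The triple intersection is zero, so these three spaces are independent. Let $W_{\mu_1}$ be their sum, of dimension $a_1-2h$. For $i\le3$ let $V_i$ be the preimage of the sum of the two intersections lying in the range of $K_{1i}$. It has dimension $r_i-h$, and
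\begin{equation}\label{N3}
[\gamma,\gamma]=\sum_{i\le3}(r_i-h)^2-(a_1-2h)^2-(M-a_1^2)=N_3-M .
\end{equation}

\emph{Case $j=4$.} Put $b=2r_1-\hat a>0$. Here $r_1>a_1$. The kernels of $K_{11},K_{21},K_{31}$ meet pairwise in zero, and their dimensions add up to $r_1+b$. So there is a $b$-dimensional space of triples $(v_1,v_2,v_3)$ with $v_k\in\ker K_{k1}$ and $v_1+v_2+v_3=0$. Each $v_k$ determines the triple. The components of these triples therefore span a space $V_1$ of dimension $2b$, which meets each kernel in dimension $b$. Taking $W_{\mu_k}=K_{k1}V_1$ for $k\le3$, we get
\begin{equation}\label{N4}
[\gamma,\gamma]=4b^2-3b^2-(M-a_1^2-a_2^2-a_3^2)=N_4-M .
\end{equation}
In every case the claim follows from (\ref{lower}).
\end{proof}

\begin{lemma}\label{lem:sufficient}
If $\kappa>0$, then $\kappa\le N_j-M$ for some $j$.
\end{lemma}
\begin{proof}
For a real vector $y=(y_\mu)$ put
\[
h=\frac12\sum_\mu d_\mu y_\mu,\quad s_i=(r_i-h)_+,\quad t_\mu=m_\mu-y_\mu,\quad F(y)=\sum_is_i^2-\sum_\mu t_\mu^2 .
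\]
By Lemma \ref{lem:kernel}, $\kappa=F(y)$ for some $y$ with $0\le y_\mu\le m_\mu$ and $(s,t)\into\alpha$. Since $\kappa>0$, we have $s_1=r_1-h>0$. If $a_1>0$, a family in which $K_{11}$ has maximal rank shows that $s_1\le t_{\mu_1}+(r_1-a_1)_+$. Equivalently,
\begin{equation}\label{constraint}
y_{\mu_1}\le h+(a_1-r_1)_+ .
\end{equation}
Consider the polytope of real vectors satisfying $0\le y_\mu\le m_\mu$ and, if $a_1>0$, inequality (\ref{constraint}). From now on $y$ is a maximizer of $F$ on this polytope, with the least $h$ among all maximizers. Then $F(y)\ge\kappa>0$, and it suffices to show that $F(y)\le N_j-M$ for some $j$.

\emph{Case A: $a_1>0$ and (\ref{constraint}) is an equality.} Let $z=(y_\mu)_{\mu\ne\mu_1}$ and $w=\sum_{\mu\ne\mu_1}d_\mu y_\mu$. Then $\|z\|\le w$ in the Euclidean norm, and $h=w+(a_1-r_1)_+$. For vectors $u,v$ with nonnegative entries we have
\begin{equation}\label{elementary}
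\sum_i(u_i-w)_+^2-\|v-z\|^2\le(\|u\|-w)_+^2-(\|v\|-w)_+^2\le\big(\|u\|^2-\|v\|^2\big)_+ .
\end{equation}
The first step uses the triangle inequality and, for $u\ne0$, the bound $(u_i-w)_+\le u_i(1-w/\|u\|)_+$. The second holds because the derivative of $(x-w)_+^2$ lies between $0$ and $2x$ for $x\ge0$.

Suppose $r_1\le a_1$. Then $s_1=t_{\mu_1}$, so $F(y)$ is the left side of (\ref{elementary}) with $u=((r_1+r_i-a_1)_+)_{i\ge2}$ and $v=(m_\mu)_{\mu\ne\mu_1}$. Hence $0<F(y)\le(N_1-M)_+$, as required.

Suppose $c=r_1-a_1>0$. Then $h=y_{\mu_1}=w$, and $s_1^2-t_{\mu_1}^2=r_1^2-a_1^2-2cw$. Put $u=(r_i)_{i\ge2}$ and $v_\mu=(m_\mu-d_\mu c)_+$ for $\mu\ne\mu_1$. We have
\[
(m_\mu-y_\mu)^2+2cd_\mu y_\mu\ge m_\mu^2-2v_\mu y_\mu+y_\mu^2=m_\mu^2-v_\mu^2+(v_\mu-y_\mu)^2 .
\]
Summing over $\mu\ne\mu_1$ and using (\ref{elementary}), we obtain
\[
F(y)\le r_1^2-M+\|v\|^2+\big(\|u\|^2-\|v\|^2\big)_+=\max\{N_0,N_2\}-M .
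\]

\emph{Case B: (\ref{constraint}) is strict, or $a_1=0$.} If $y=0$, then $F(y)=N_0-M$. Assume therefore that $\set B=\{\mu:y_\mu>0\}$ is not empty. The function $F$ is continuously differentiable, with
\[
\frac{\partial F}{\partial y_\mu}=2t_\mu-d_\mu\sigma,\qquad\sigma=\sum_is_i>0 .
\]
For $\mu\in\set B$ this derivative is nonnegative, so $t_\mu>0$. Then $y_\mu$ can be varied in both directions, and the derivative vanishes. For $\mu\notin\set B$ it is nonpositive. Thus
\begin{equation}\label{first}
m_\mu>t_\mu=d_\mu\sigma/2\quad(\mu\in\set B),\qquad m_\mu\le d_\mu\sigma/2\quad(\mu\notin\set B).
\end{equation}
Let $p\ge1$ be the number of nonzero $s_i$, and let $\Delta=\sum_{\mu\in\set B}d_\mu^2$. Replace $y_\mu$ by $y_\mu-\epsilon d_\mu$ for all $\mu\in\set B$, with $\epsilon>0$ small. The new point lies in the polytope, and $h$ has decreased by $\epsilon\Delta/2$. By (\ref{first}), the change in $F$ is at least
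\[
\sum_{i\le p}\big[(s_i+\epsilon\Delta/2)^2-s_i^2\big]-\sum_{\mu\in\set B}\big[(t_\mu+\epsilon d_\mu)^2-t_\mu^2\big]=\epsilon^2\Delta\Big(\frac{p\Delta}4-1\Big).
\]
Our choice of $y$ therefore forces $p\Delta\le3$. In particular $\set B$ consists of $\Delta$ one-dimensional irreps. By (\ref{first}) they are $\mu_1,\dots,\mu_\Delta$, all with $t_\mu=\sigma/2$.

Suppose $r_1\le a_1$. The strict form of (\ref{constraint}) reads $s_1<t_{\mu_1}=\sigma/2$. Since $\sigma\le ps_1$, we get $p=3$ and $\Delta=1$. Then $y_{\mu_1}=2h$, and $t_{\mu_1}=\sigma/2$ becomes $a_1-2h=(\hat r-3h)/2$. So $2a_1-\hat r=h>0$. The inequality $s_1<t_{\mu_1}$ becomes $r_2+r_3>a_1$. Hence the condition attached to $N_3$ holds, and $F(y)=N_3-M$ as in (\ref{N3}).

Suppose $r_1>a_1$. The strict form of (\ref{constraint}) reads $y_{\mu_1}<h$. Since $h\le\Delta y_{\mu_1}/2$, we get $\Delta=3$ and $p=1$. Put $b=\sigma/2$. Then $r_1-h=2b$ and $2h=\hat a-3b$, so $2r_1-\hat a=b>0$. The inequality $y_{\mu_1}<h$ becomes $a_2+a_3>r_1$. Hence the condition attached to $N_4$ holds, and $F(y)=N_4-M$ as in (\ref{N4}).
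\end{proof}

We can now state the main result.

\begin{theorem}[Rank conditions]\label{thm:free}
An extremal covariant POVM on $\set I\times\grp G$ with $\rnk A_i=r_i$ exists if and only if
\[
d_\mu\sum_ir_i\ge m_\mu\quad\forall\mu\in\set S\qquad\text{and}\qquad\max\{N_0,N_1,N_2,N_3,N_4\}\le\sum_{\mu\in\set S}m_\mu^2 .
\]
\end{theorem}
\begin{proof}
Lemmas \ref{lem:necessary} and \ref{lem:sufficient} give $\kappa=(\max_jN_j-M)_+$. Apply Proposition \ref{prop:matrices} and Lemma \ref{lem:reduction}.
\end{proof}

\begin{corollary}\label{cor:nochar}
If $\spc H$ contains no one-dimensional subrepresentation, then $(r_i)$ is extremal if and only if $\sum_ir_i\ge\max_\mu m_\mu/d_\mu$ and $\sum_ir_i^2\le\sum_\mu m_\mu^2$.
\end{corollary}
\begin{proof}
If $a_1=0$, then $N_1=N_2=N_3=N_4=0$.
\end{proof}

This covers every projective representation whose multiplier cannot be removed, for instance the rotations of an odd number of spin-$1/2$ particles.

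\emph{Observation.} None of the four new inequalities can be dropped. Take $\grp G=U(1)$, whose irreps are all one-dimensional. Each row below violates the indicated inequality and satisfies all the other conditions of Theorem \ref{thm:free}.
\[
\begin{array}{c|c|c|c}
\text{multiplicities}&\text{ranks}&M&\text{violation}\\\hline
(4)&(3,2)&16&N_1=17\\
(3,3)&(4)&18&N_2=20\\
(5,1,1)&(3,3,3)&27&N_3=28\\
(3,3,3)&(5)&27&N_4=28
\end{array}
\]
The second and fourth rows show that (\ref{CDbound}) and (\ref{cover}) do not suffice even for a single orbit.

\section{Ranks for nontrivial stability groups}
We return to arbitrary stability groups $\grp G_i$. Let $\Pi_\mu$ be the projector onto $\spc H_\mu\otimes\C^{m_\mu}$.

\begin{theorem}[Projector condition]\label{thm:general}
Every extremal list satisfies (\ref{cover}). For a list satisfying (\ref{cover}) the following are equivalent.
\begin{enumerate}
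\item[(i)] The list is extremal.
\item[(ii)] $\sum_\omega s_\omega^2\le\sum_\mu t_\mu^2$ whenever $(s,t)\into(r,m)$.
\item[(iii)] There are orthogonal projectors $E_\omega$ on $\spc H$, where for $\omega=(i,\nu)$ the range of $E_\omega$ is a $\grp G_i$-invariant subspace carrying $r_\omega$ copies of $\nu$, such that
\begin{equation}\label{operator}
\sum_{\omega\in\Omega}\frac{r_\omega}{d_\omega}\,\mathcal T(E_\omega)\ \le\ \sum_{\mu\in\set S}\frac{m_\mu}{d_\mu}\,\Pi_\mu .
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{prop:matrices} and Lemma \ref{lem:reduction}, condition (\ref{cover}) is necessary, and under it (i) means $\kappa=0$. This is equivalent to (ii) by (\ref{lower}) and Lemma \ref{lem:kernel}.

The projectors in (iii) are the operators $\openone_\nu\otimes X_\omega X_\omega^\dagger$ with $X_\omega$ an isometry defined on $\C^{r_\omega}$. Put $K_e=\sqrt{r_\omega}\,X_e$. By (\ref{twirl}), condition (iii) says that some family satisfies
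\begin{equation}\label{balanced}
\sum_{e\text{ leaving }\omega}K_e^\dagger K_e=r_\omega\openone\quad\forall\omega,\qquad
\sum_{e\text{ entering }\mu}K_eK_e^\dagger\le m_\mu\openone\quad\forall\mu .
\end{equation}

Assume (\ref{balanced}), and let $\delta=(s,t)\into\alpha$. Let $P_\omega$ and $P_\mu$ be the orthogonal projectors onto a subfamily of $K$ of size $\delta$. Since $K_eP_\omega=P_\mu K_eP_\omega$, we have
\[
\sum_\omega r_\omega s_\omega=\sum_e\Tr[K_eP_\omega K_e^\dagger]\le\sum_e\Tr[P_\mu K_eK_e^\dagger]\le\sum_\mu m_\mu t_\mu .
\]
So $[\delta,\alpha]\le0$, and Corollary \ref{cor:linear} gives $\kappa=0$.

Conversely, let $\Phi_{K,\bar K}$ be injective. We first add rank-one elements, as in \cite{HHP,HP18}. The matrices $xx^\dagger$, with $x\in\C^{m_\mu}$ and $\mu\in\set S$, span the target of $\Phi_{K,\bar K}$. So we can add new vertices $\omega$, each with $r_\omega=1$ and a single arrow, until the map is bijective.

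We then use the variational argument of Kempf and Ness, applied to quivers by King \cite{KempfNess,King}. On the enlarged families, the function $D(K)=|\det\Phi_{K,\bar K}|$ is not identically zero and is homogeneous of degree $2M$. Put $\|K\|^2=\sum_e\Tr[K_e^\dagger K_e]$. The scale-invariant function
\[
\log D(K)-M\log\|K\|^2
\]
attains its maximum at some $K$ with $\|K\|^2=M$. Replace $K_e$ by $K_e\exp(\epsilon H)$ on the arrows leaving $\omega$, with $H$ Hermitian. This multiplies $D(K)$ by $\exp(2\epsilon r_\omega\Tr H)$. Stationarity gives $r_\omega\Tr H=\sum_e\Tr[HK_e^\dagger K_e]$ for all $H$, which is the first relation in (\ref{balanced}). Multiplying instead on the left the matrices entering $\mu$ gives $\sum_eK_eK_e^\dagger=m_\mu\openone$. After discarding the added vertices we are left with (\ref{balanced}).
\end{proof}

\emph{Observation 1.} The trace of (\ref{operator}) is exactly the bound (\ref{CDbound}).

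\emph{Observation 2.} For arbitrary stability groups we do not have a closed list of inequalities like that of Theorem \ref{thm:free}. Condition (\ref{balanced}) is nevertheless a linear feasibility problem in the spectra of the matrices $K_e^\dagger K_e$. Indeed, the only relation between $K_e^\dagger K_e$ and $K_eK_e^\dagger$ is that their nonzero eigenvalues agree, and the possible spectra of sums of Hermitian matrices are described by the Horn inequalities \cite{Fulton}.

A closed form is available when no branching multiplicity equals one.

\begin{corollary}\label{cor:Hall}
Suppose that $n_{\mu\omega}\ne1$ for all $\mu,\omega$. For $\Lambda\subseteq\Omega$ let $\set S(\Lambda)$ be the set of $\mu$ reached by an arrow from $\Lambda$. Then $\kappa=0$ if and only if
\begin{equation}\label{Hall}
\sum_{\omega\in\Lambda}r_\omega^2\le\sum_{\mu\in\set S(\Lambda)}m_\mu^2\qquad\forall\Lambda\subseteq\Omega .
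\end{equation}
Hence the extremal lists are exactly the solutions of (\ref{cover}) and (\ref{Hall}).
\end{corollary}
\begin{proof}
The full spaces on $\Lambda$ and $\set S(\Lambda)$, with zero spaces elsewhere, form a subfamily. So (\ref{Hall}) is necessary by (\ref{lower}).

Conversely, assume (\ref{Hall}). The max-flow min-cut theorem gives numbers $f_{\mu\omega}\ge0$, vanishing when $n_{\mu\omega}=0$, with $\sum_\mu f_{\mu\omega}=r_\omega^2$ and $\sum_\omega f_{\mu\omega}\le m_\mu^2$. Since $f_{\mu\omega}\le\min\{r_\omega^2,m_\mu^2\}\le r_\omega m_\mu$ and $n_{\mu\omega}\neq1$, we have $f_{\mu\omega}\le\frac12n_{\mu\omega}r_\omega m_\mu$. Take $(s,t)$ as in (\ref{shape}). If $s_\omega>0$, then
\[
r_\omega s_\omega=r_\omega^2-\frac12\sum_\mu n_{\mu\omega}r_\omega y_\mu\le\sum_\mu f_{\mu\omega}\frac{t_\mu}{m_\mu}.
\]
By the Cauchy--Schwarz inequality, $s_\omega^2\le\sum_\mu f_{\mu\omega}t_\mu^2/m_\mu^2$. Summing over $\omega$ gives $\kappa=\sum_\omega s_\omega^2-\sum_\mu t_\mu^2\le0$.
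\end{proof}

\section{Applications}
\subsection{Measurements and instruments without symmetry}
For the trivial group every POVM is covariant, and Theorem \ref{thm:free} answers the question of \cite{HP18}.

\begin{corollary}\label{cor:plain}
An extremal POVM on $\C^d$ with elements of ranks $r_1\ge r_2\ge\cdots$ exists if and only if
\[
\sum_ir_i\ge d,\qquad\sum_ir_i^2\le d^2,\qquad r_1+r_2\le d .
\]
\end{corollary}
\begin{proof}
Here $a_1=d$, $a_2=0$ and $M=d^2$, so $N_4=0$. The inequality $N_0\le d^2$ implies $r_1\le d$, hence $N_2=0$. Then $N_1\le d^2$ is equivalent to $r_1+r_2\le d$, which in turn implies $N_3=0$.
\end{proof}

In particular, the three lists singled out in \cite{HP18} are extremal: $(3,2,2,2,2)$ for $d=5$, $(3,3,2,2,2)$ for $d=6$, and $(3,3,2,2,2,2,2,2)$ for $d=7$. For the first one, numerical evidence was reported there.

Consider next an instrument from $\C^d$ to $\C^{d'}$ whose $i$-th operation has linearly independent Kraus operators $C_{i1},\dots,C_{ir_i}$. It is extremal if and only if the operators $C_{ik}^\dagger C_{il}$, for all $i,k,l$, are linearly independent \cite{DPS}.

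\begin{corollary}
Let $d'\ge2$. An extremal instrument from $\C^d$ to $\C^{d'}$ with Kraus ranks $r_i$ exists if and only if $d'\sum_ir_i\ge d$ and $\sum_ir_i^2\le d^2$.
\end{corollary}
\begin{proof}
Take a single vertex $\mu$ with $m_\mu=d$, and arrows $e=1,\dots,d'$ from each $i$. Let the matrix on the $e$-th arrow from $i$ have $k$-th column $C_{ik}^\dagger|e\>$. Then $\Phi_{K,\bar K}(Q)=\sum_{i,k,l}(Q_i)_{kl}C_{ik}^\dagger C_{il}$, so extremal instruments correspond to the solutions of (\ref{good}). Lemma \ref{lem:reduction} and the criterion for $\kappa=0$ in Corollary \ref{cor:Hall} depend only on the numbers of arrows, and they give the claim.
\end{proof}

The case of one outcome, that is, of channels, was known \cite{FL,daSilva}.

\subsection{The number of orbits needed for the mutual information}
Let $\grp G$ be finite. Consider a finite ensemble of states which, together with its probabilities, is invariant under $\grp G$. Decker \cite{Decker} proved that the mutual information is maximized by a covariant rank-one POVM with at most $M$ orbits. For the trivial group this is Davies' bound of $d^2$ outcomes \cite{Davies}. Particular examples attaining these bounds, or their real versions, are discussed in \cite{Davies,Shor,Decker}. We now show that examples exist for every representation.

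\begin{theorem}[Sharpness of the orbit bound]\label{thm:info}
Let $\grp G$ be finite and $d\ge2$. There is a finite invariant ensemble of pure states with the following property. In every finite POVM maximizing the mutual information, the nonzero elements have rank one, and their ranges belong to at least $M$ distinct orbits. In particular, in every dimension there is an ensemble requiring $d^2$ outcomes.
\end{theorem}
\begin{proof}
We first construct a continuous ensemble with a prescribed optimal measurement, and then discretize it.

The list $r_1=\dots=r_M=1$ satisfies the conditions of Theorem \ref{thm:free}. So there are unit vectors $\psi_i$ and weights $w_i>0$ such that the $M$ operators $\mathcal T(|\psi_i\>\<\psi_i|)$ are linearly independent and
\begin{equation}\label{weights}
\sum_iw_i\,\mathcal T(|\psi_i\>\<\psi_i|)=\openone .
\end{equation}
The orbits $O_i$ of the $\psi_i$ are disjoint finite subsets of the projective space $\mathbb P$ of $\spc H$.

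Identify a rank-one POVM $\{c_j|\phi_j\>\<\phi_j|\}$ with the measure $\sum_jc_j\delta_{\phi_j}$. It belongs to the weakly compact set $\mathcal M$ of positive measures $\pi$ on $\mathbb P$ with $\int|\phi\>\<\phi|\d\pi=\openone$. Let $\pi_*$ be the covariant POVM defined by (\ref{weights}). An ensemble of pure states is a probability measure $\lambda$ on $\mathbb P$. With $\eta(x)=x\log x$, the mutual information is $I(\lambda,\pi)=\int f_\lambda\d\pi$, where
\[
f_\lambda(\phi)=\int\eta\big(|\<\xi|\phi\>|^2\big)\d\lambda(\xi)-\eta\Big(\int|\<\xi|\phi\>|^2\d\lambda(\xi)\Big).
\]

Put $O=\bigcup_iO_i$ and $q(\phi)=-\prod_{\chi\in O}(1-|\<\chi|\phi\>|^2)$. This polynomial is invariant and nonpositive, and it vanishes exactly on $O$. Expand it as a finite sum $q=\sum_lq_l$ of spherical harmonics on $\mathbb P$. Each $q_l$ is real and $\grp G$-invariant. The harmonics of degree $l\le1$ span the functions $\<\phi|H|\phi\>$, with $H$ an operator on $\spc H$.

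The zonal harmonic of degree $l$ is the Jacobi polynomial $P_l^{(d-2,0)}(2x-1)$ in $x=|\<\xi|\phi\>|^2$, and $x$ has density $(d-1)(1-x)^{d-2}$ under the uniform probability measure $\d\xi$ \cite[Chapter V]{Helgason}. The Funk--Hecke and Rodrigues formulas therefore give
\[
\int\eta\big(|\<\xi|\phi\>|^2\big)q_l(\xi)\d\xi=\beta_l\,q_l(\phi),
\]
where $\beta_l$ is a nonzero multiple of $\int_0^1\eta(x)\,[x^l(1-x)^{l+d-2}]^{(l)}\d x$. For $l\ge2$ we integrate by parts $l$ times. The boundary terms vanish, and $\eta^{(l)}(x)=(-1)^l(l-2)!\,x^{1-l}$. The integral thus equals $(l-2)!\int_0^1x(1-x)^{l+d-2}\d x$, so $\beta_l\ne0$.

For small $\epsilon>0$,
\[
\d\lambda(\xi)=\Big(1+\epsilon\sum_{l\ge2}\beta_l^{-1}q_l(\xi)\Big)\d\xi
\]
is an invariant probability measure with full support and average state $\openone/d$. It has $f_\lambda=\text{const}+\epsilon(q-q_0-q_1)$. The integral of $q_0+q_1$ is the same for all $\pi\in\mathcal M$, so
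\[
I(\lambda,\pi)=I(\lambda,\pi_*)+\epsilon\int q\d\pi\qquad\forall\pi\in\mathcal M .
\]
Hence any $\pi\in\mathcal M$ with $I(\lambda,\pi)\ge I(\lambda,\pi_*)$ is supported on $O$. Applying $\mathcal T$ to its normalization and comparing with (\ref{weights}), we get $\pi(O_i)=w_i>0$ for all $i$.

Now let $\lambda_n$ be finitely supported probability measures converging weakly to $\lambda$. After averaging over $\grp G$ we may take them invariant. By equicontinuity, $f_{\lambda_n}\to f_\lambda$ uniformly.

Since $\lambda$ has full support, for large $n$ the states of $\lambda_n$ span all operators on $\spc H$. A POVM element of rank at least two splits into two nonproportional positive parts, and these then have nonproportional likelihood functions. By the equality case of the log-sum inequality, the splitting strictly increases the mutual information. So for large $n$ every optimal POVM for $\lambda_n$ has rank one.

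Finally, choose disjoint invariant open neighborhoods $\tilde O_i$ of the $O_i$. Suppose that for infinitely many $n$ some optimal POVM $\pi_n$ gives no weight to one of them. Passing to a subsequence, we may assume that $\pi_n(\tilde O_i)=0$ for a fixed $i$ and that $\pi_n\to\pi$ weakly. Then $\pi(\tilde O_i)=0$. On the other hand, $I(\lambda_n,\pi_n)\ge I(\lambda_n,\pi_*)$ gives in the limit $I(\lambda,\pi)\ge I(\lambda,\pi_*)$, so $\pi(O_i)>0$. This contradiction shows that $\lambda_n$ has the required property for all large $n$.
\end{proof}

\end{document}
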